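# Immigration Superprocesses with Dependent Spatial Motion: Uniqueness in Law up to the Critical Modulus of Continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The martingale problem for a superprocess with dependent spatial motion and interactive immigration is well posed if the square root of the immigration rate has modulus of continuity $c(\log 1/r)^{-1/2}$ with $c$ below an explicit constant. Its solution is the weak solution, unique in law, of the excursion equation of Dawson and Li. The order of the modulus is optimal, even for rates lying between two positive constants.

## 1 Introduction

Write $M(\mathbb R)$ for the finite Borel measures on the line with the weak topology, $\|\cdot\|$ for the total variation norm, and $\langle f,\nu\rangle=\int f\,d\nu$. Fix $\sigma>0$, a $\sigma$-finite measure $m$ on $\mathbb R$, and $h\in C^1(\mathbb R)$ with $h,h'\in L^2(\mathbb R)$. Put $\rho(x)=\int h(y-x)h(y)\,dy$. Let $q\ge0$ be a Borel function on $M(\mathbb R)\times\mathbb R$. We abbreviate $q(\nu,\cdot)$ to $q(\nu)$ and denote the norm of $L^p(m)$ by $|\cdot|_p$.

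A *superprocess with dependent spatial motion* (SDSM) with immigration rate $q$ and initial state $\mu$ is a continuous $M(\mathbb R)$-valued process $Y$ with $Y_0=\mu$ such that, for every $\phi\in C_b^2(\mathbb R)$,
$$
M_t(\phi)=\langle\phi,Y_t\rangle-\langle\phi,\mu\rangle-\frac{\rho(0)}2\int_0^t\langle\phi'',Y_s\rangle ds-\int_0^t\langle\phi q(Y_s),m\rangle ds \tag{1.1}
$$
is a martingale with
$$
\langle M(\phi)\rangle_t=\sigma\int_0^t\langle\phi^2,Y_s\rangle ds+\int_0^tds\int_{\mathbb R}\langle h(z-\cdot)\phi',Y_s\rangle^2dz. \tag{1.2}
$$

Dawson and Li [7] built such a process from three independent noises. The first is a time-space white noise $W$, which drives the flow
$$
x(s,a,t)=a+\int_s^t\int_{\mathbb R}h(y-x(s,a,r))\,W(dr,dy). \tag{1.3}
$$
The other two are Poisson random measures $N_0$ and $N$ with intensities $\mu(da)\mathbf Q(dw)$ and $ds\,m(da)\,du\,\mathbf Q(dw)$, where $\mathbf Q$ is the excursion law of Feller's branching diffusion. Their equation is
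$$
Y_t=\iint w(t)\delta_{x(0,a,t)}N_0(da,dw)+\int_0^t\!\!\int_{\mathbb R}\!\int_0^{q(Y_s,a)}\!\!\!\int w(t-s)\delta_{x(s,a,t)}N(ds,da,du,dw),\quad t>0. \tag{1.4}
$$
They assume that
$$
|q(\nu)|_1\le K(1+\|\nu\|), \tag{1.5}
$$
$$
|q(\nu)-q(\gamma)|_1\le K_R\|\nu-\gamma\|\qquad\text{for }\|\nu\|,\|\gamma\|\le R. \tag{1.6}
$$
Their main theorem gives a pathwise unique solution of (1.4), which is a diffusion and satisfies (1.1)–(1.2). They left open whether the martingale problem has other solutions.

We settle that question under a much weaker condition than (1.6). Define the Hellinger modulus
$$
\omega_R(r)=\sup\Big\{\big|\sqrt{q(\nu)}-\sqrt{q(\gamma)}\big|_2:\ \|\nu\|,\|\gamma\|\le R,\ \|\nu-\gamma\|\le r\Big\},
$$
and assume (1.5) together with
$$
\limsup_{r\downarrow0}\ \omega_R(r)^2\log(1/r)<\sigma/8\qquad\text{for every }R<\infty. \tag{1.7}
$$
Since $(\sqrt x-\sqrt y)^2\le|x-y|$, this covers (1.6) and its Hölder versions of every order. The rate may vanish. If $m$ is finite and $q$ is bounded away from zero, it is enough that $q(\cdot,a)$ have modulus $o((\log1/r)^{-1/2})$ uniformly in $a$. The results are as follows.

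1. For every $\mu$ the martingale problem (1.1)–(1.2) has exactly one solution, and these solutions form a diffusion process (Theorem 5.2).
2. Equation (1.4) has a weak solution, unique in law, and it is this diffusion (Theorem 5.1). If $q$ is nondecreasing in $\nu$, the solution is strong and pathwise unique (Corollary 5.1).
3. The order $(\log1/r)^{-1/2}$ is optimal. Uniqueness in law fails for a rate with values in $[1,2]$ and modulus $C(\log1/r)^{-1/2}$ (Theorem 6.1).
4. Pathwise uniqueness can fail under (1.7), so uniqueness in law is the right conclusion in general (Theorem 6.3).

We do not determine the best constant in (1.7). It lies between $\sigma/8$ and $\sigma/2$ (Theorem 6.2).

Equations of the type (1.4) originate with Shiga [20]. They were developed for Lipschitz rates by Fu and Li [9] and Li [16, Chapter 10]. Li [17] allowed concave $L^1$-moduli $\kappa$ with $\int_{0+}dr/\kappa(r)=\infty$. He worked in one dimension and noted that the arguments extend to measure-valued processes. That condition excludes $\kappa(r)=r^\gamma$ for all $\gamma<1$. For independent spatial motion, martingale problems with interactive immigration were shown to be well posed by Mytnik and Xiong [18] and Xiong and Yang [21].

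When $h=0$ and there are finitely many sites, the model is a diffusion in an orthant. Uniqueness is then known for Hölder rates by Bass and Perkins [2], who treat countable systems in [3], and for continuous strictly positive rates by Athreya *et al.* [1]. Theorem 6.1 shows that the result of [1] does not extend to the SDSM.

Section 2 collects facts about excursions. Section 3 contains the main estimate: we choose one of two approximate solutions by tossing a coin, and show that the long excursions reveal almost nothing about the toss. Section 4 turns any solution of the martingale problem into an approximate solution of this kind. It uses Poisson sampling, as in Kurtz and Rodrigues [15], and a Markovian projection of the rate. Section 5 proves the main theorems, and Section 6 gives the examples.

Several ideas come from other subjects. The exponent $1/2$ was suggested by the theory of $g$-measures; see Johansson *et al.* [13] and Berger *et al.* [4]. The example in Theorem 6.1 passes a bias through separated scales, in the spirit of Bramson and Kalikow [5]. Step 2 in Section 3 is a Poisson form of the bound on data processing constants by the Hellinger diameter; see Ordentlich and Polyanskiy [19]. Step 3 is the usual filtering calculation for point processes [6].

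## 2 Excursions and cluster laws

Put $\theta=2/\sigma$. Under $\mathbf Q$ the path $w$ is continuous and is positive exactly on an interval $(0,\tau(w))$. By [7, Section 2],
$$
\mathbf Q\big(1-e^{-\theta w(r)/\varepsilon}\big)=\frac{\theta}{r+\varepsilon},\qquad \mathbf Q(\tau>r)=\frac\theta r,\qquad \mathbf Q(w(r))=1. \tag{2.1}
$$
After any time $r>0$ the path solves $dw=\sqrt{\sigma w}\,dB$. It dies within a further time $\varepsilon$ with conditional probability $e^{-\theta w(r)/\varepsilon}$.

Since $x\mapsto h(\cdot-x)$ is Lipschitz into $L^2(\mathbb R)$, we may take (1.3) to be a jointly continuous flow of homeomorphisms [14, Theorem 4.5.1]. Let $X_t$ be the first term in (1.4), with $X_0=\mu$. This process is continuous [7, Theorem 3.4].

Write $Y[\alpha]$ for the right side of (1.4) with a rate $\alpha_s(a)$ in place of $q(Y_s,a)$. Let $(\mathcal G_t)$ be the filtration of [7]. It records the white noise up to time $t$ and the parts of the excursions that have elapsed by time $t$, with their labels. We use the following result.

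**Theorem 2.1** ([7, Theorem 5.1 and the proof of Theorem 5.3]). *Let $\alpha\ge0$ be $(\mathcal G_t)$-predictable with $|\alpha_s|_1$ bounded. Then $Y[\alpha]$ satisfies (1.1)–(1.2) with $\alpha_s$ in place of $q(Y_s)$.*

It is convenient also to use filtrations in which an excursion is revealed completely at its birth. A *weak solution* of (1.4) is a continuous process with $Y_0=\mu$ that satisfies (1.4) and is adapted to a filtration $(\mathcal H_t)$ with two properties: $(W,N_0)$ is $\mathcal H_0$-measurable, and $N$ is an $(\mathcal H_t)$-Poisson random measure. A solution is *strong* if it is $(\mathcal G_t)$-adapted.

Recall that a point process whose compensator is deterministic and continuous in time is Poisson relative to the filtration [12, Theorem II.4.8].

**Lemma 2.1.** *Let $\mathcal N(ds,da,dw)$ have compensator $\alpha_s(a)\,ds\,m(da)\mathbf Q(dw)$ with $|\alpha_s|_1\le K$. As $\varepsilon\downarrow0$,*
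$$
\sup_{t\le T}\int_0^t\!\!\int_{\mathbb R}\int_{\{\tau\le\varepsilon\}}w(t-s)\,\mathcal N(ds,da,dw)\longrightarrow0
$$
*almost surely, and in probability uniformly over all such $\mathcal N$.*

*Proof.* Discard the coordinate $a$. By thinning an independent Poisson measure, add points at rate $(K-|\alpha_s|_1)\,ds\,\mathbf Q(dw)$. The result is Poisson with intensity $K\,ds\,\mathbf Q(dw)$, and for it the assertion is contained in [7, Lemma 4.1]. $\square$

In particular, the process $Y[\alpha]$ in Theorem 2.1 is continuous without modification.

A *cluster law* is a $\sigma$-finite measure $\mathbf n$ on nonnegative càdlàg paths, together with a measurable function $\tau(w)\in(0,\infty)$. We require that $w=0$ on $[\tau,\infty)$ and that, for $r,\varepsilon>0$,
$$
\mathbf n(\tau>r)\le\frac\theta r,\qquad
\mathbf n\big(e^{\theta w(r)/(2\varepsilon)}-1;\ \tau\le r+\varepsilon\big)\le\frac\theta{r+\varepsilon}-\frac\theta{r+2\varepsilon}. \tag{2.2}
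$$

**Lemma 2.2.** *(a) $\mathbf Q$ is a cluster law.*

*(b) Let $b=n/\theta$. Let $\beta$ be a population process started from one individual, in which each individual splits in two at rate $b$ and dies at rate $b$. Let $\mathbf n$ be $n$ times the law of $\beta/n$, and let $\tau$ be the extinction time plus $1/b$. Then $\mathbf n$ is a cluster law.*

*Proof.* (a) The left side of the second inequality is $\mathbf Q(e^{-\theta w(r)/(2\varepsilon)}-e^{-\theta w(r)/\varepsilon})$. Apply (2.1).

(b) Since $\mathbf P(\beta(t)>0)=1/(1+bt)$, we have $\mathbf n(\tau>r)=n\wedge(\theta/r)$. If $\varepsilon\le1/b$, then $w(r)=0$ on $\{\tau\le r+\varepsilon\}$. Otherwise put $y=1/(2b\varepsilon)$. The Markov property and the inequality $e^y(1-2y)\le1-y$ bound the left side of the second inequality by
$$
n\mathbf E\big[(1-y)^{\beta(r)}-(1-2y)^{\beta(r)}\big]=\mathbf n(r+\varepsilon<\tau\le r+2\varepsilon).\qquad\square
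$$

## 3 Stability of immigration systems

In this section and the next we assume

**(B)** $|q(\nu)|_1\le K$ for all $\nu$, and (1.7) holds with $R=\infty$.

Write $\omega=\omega_\infty$. By the Cauchy–Schwarz inequality,
$$
|q(\nu)-q(\gamma)|_1\le2\sqrt K\,\omega(\|\nu-\gamma\|). \tag{3.1}
$$

An *environment* is a random element of a standard Borel space which determines, through fixed jointly measurable maps, measures $X_t\in M(\mathbb R)$ and positions $x(s,a,t)$. An *immigration system* with cluster law $\mathbf n$ consists of the following objects on a space with a filtration $(\mathcal H_t)$:

- an $\mathcal H_0$-measurable environment;
- a predictable rate $\alpha\ge0$ with $|\alpha_s|_1\le K$;
- a marked point process $\mathcal N$ with compensator $\alpha_s(a)\,ds\,m(da)\,\mathbf n(dw)$.

Its state is
$$
Y_t=X_t+\int_0^t\!\!\iint w(t-s)\delta_{x(s,a,t)}\,\mathcal N(ds,da,dw), \tag{3.2}
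$$
and its *defect* on $[0,T]$ is $\mathbf E\int_0^T|\alpha_s-q(Y_s)|_1ds$.

**Lemma 3.1.** *Let $L(s,\varepsilon)$ be the mass contributed to $Y_s$ by the points $(r,a,w)$ with $\tau(w)\le s-r+\varepsilon$. Then $\mathbf P(L(s,\varepsilon)>y)\le2^{K\theta}e^{-\theta y/(2\varepsilon)}$.*

*Proof.* For deterministic $f(r,w)\ge0$, the exponential supermartingale gives
$$
\mathbf E\exp\int f\,d\mathcal N\le\exp\Big\{K\iint(e^f-1)\,dr\,d\mathbf n\Big\}.
$$
The last expression in (2.2) has integral $\theta\log2$ over $r>0$. Hence $\mathbf E e^{\theta L(s,\varepsilon)/(2\varepsilon)}\le2^{K\theta}$. $\square$

Given a positive nonincreasing $C^1$ function $p$ with $p(\infty)=0$, define
$$
\Gamma V(u)=2p(u)\int_u^\infty\big(V(v)-V(u)\big)|p'(v)|\,dv.
$$

**Lemma 3.2.** *Let $(\mathcal F_v)_{v\ge u}$ be a filtration, let $\Theta,\xi\in L^2$, and put $V(v)=\mathbf E[\mathbf E(\Theta|\mathcal F_v)^2]$. Suppose that $\mathbf E\operatorname{Var}(\xi|\mathcal F_v)\le Jp(v)^2$ for all $v\ge u$. Then*
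$$
2\,\mathbf E\operatorname{Cov}(\Theta,\xi\,|\,\mathcal F_u)\le J+\Gamma V(u).
$$

*Proof.* Take $u=v_0<v_1<\cdots\uparrow\infty$ and put $p_j=p(v_j)$. Let $\Theta_j$ and $\xi_j$ be the increments of the two conditional expectations from $v_j$ to $v_{j+1}$. The expected covariance equals $\sum_j\mathbf E\Theta_j\xi_j$, so twice it is at most
$$
\frac1{2p_0}\sum_j\frac{\mathbf E\xi_j^2}{p_j}+2p_0\sum_jp_j\mathbf E\Theta_j^2.
$$
We have $\sum_{i\ge j}\mathbf E\xi_i^2\le Jp_j^2$, and $1/p_j$ is nondecreasing. Summation by parts gives
$$
\sum_j\frac{\mathbf E\xi_j^2}{p_j}\le J\sum_j\frac{p_j^2-p_{j+1}^2}{p_j}\le2Jp_0,
\qquad
\sum_jp_j\mathbf E\Theta_j^2=\sum_j(p_j-p_{j+1})\big(V(v_{j+1})-V(u)\big).
$$
Let the mesh tend to zero. $\square$

**Theorem 3.1.** *Assume (B), and let $T,\eta>0$ and $0<\varepsilon_0\le1$. There is a constant $C=C(\sigma,K,\omega,T,\eta,\varepsilon_0)$ with the following property. Take two immigration systems with the same cluster law, the same law of the environment, and defects $\mathcal D_1,\mathcal D_2$ on $[0,T]$. Let $P_1,P_2$ be the joint laws of the environment and the restriction of $\mathcal N$ to $\{s\le T,\ \tau>\varepsilon_0\}$. Then*
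$$
\sup_B|P_1(B)-P_2(B)|^2\le\eta+C(\mathcal D_1+\mathcal D_2).
$$

*Proof. Step 1: mixing the systems.* Choose a fair sign $\Theta$ at time zero. Run the first system if $\Theta=1$ and the second otherwise. This gives an immigration system whose environment is independent of $\Theta$. For this system put $d(s)=\mathbf E|\alpha_s-q(Y_s)|_1$, so that $\int_0^Td(s)ds=(\mathcal D_1+\mathcal D_2)/2$.

Let $u_0=\log(1/\varepsilon_0)$. For $s\le T$ and $u\ge u_0$, let $\mathcal F(s,u)$ be generated by the environment and the restriction of $\mathcal N$ to
$$
A(s,u)=\{(r,a,w):\ r\le s,\ \tau(w)>(s-r+e^{-u})\wedge\varepsilon_0\}.
$$
These $\sigma$-fields increase with $u$. Put
$$
V(s,u)=\mathbf E\big[\mathbf E(\Theta\,|\,\mathcal F(s,u))^2\big].
$$
Then $0\le V\le1$ and $V(0,u)=0$. The function $V$ is continuous. Indeed, it is the supremum of $\mathbf E(2\Theta\varphi-\varphi^2)$ over functions $|\varphi|\le1$ of the observed data, and these data change with small probability when $(s,u)$ moves slightly. Finally,
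$$
\sup_B|P_1(B)-P_2(B)|=\mathbf E|\mathbf E(\Theta\,|\,\mathcal F(T,u_0))|\le V(T,u_0)^{1/2}.
$$
It therefore suffices to bound $V(T,u_0)$.

Fix $c$ with $\limsup_{r\downarrow0}\omega(r)^2\log(1/r)<c<1/(4\theta)$. Take $u_1\ge c/K$ so large that
$$
\omega(2v^2e^{-v})^2\le\frac cv,\qquad16K^22^{K\theta}e^{-\theta v^2/4}\le\frac cv\qquad(v\ge u_1). \tag{3.3}
$$
Choose $p$ in the definition of $\Gamma$ so that $p^2=K$ on $[0,u_1]$ and $p(v)^2\ge c/v$ for $v\ge u_1$, with equality for $v\ge u_1+1$. Set $\zeta(u)=\exp\{-\theta(u\vee u_1)^2/4\}$. The operator $\Gamma$ will act on the variable $u$.

*Step 2: a covariance bound.* Let $f(a)$ be $\mathcal F(s,u)\otimes\mathcal B(\mathbb R)$-measurable with $|f|\le2$. We claim that
$$
2\,\mathbf E\operatorname{Cov}\big(\Theta,\langle f\alpha_s,m\rangle\,\big|\,\mathcal F(s,u)\big)-\mathbf E\langle f^2\alpha_s,m\rangle\le\Gamma V(s,u)+\zeta(u)+12d(s). \tag{3.4}
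$$
Replacing $\alpha_s$ by $q(Y_s)$ changes the left side by at most $12d(s)$. Put $\xi=\langle fq(Y_s),m\rangle$ and $J=\mathbf E\langle f^2q(Y_s),m\rangle$. By Lemma 3.2 it is enough to show that
$$
\mathbf E\operatorname{Var}(\xi\,|\,\mathcal F(s,v))\le p(v)^2\big(J+\zeta(u)\big),\qquad v\ge u. \tag{3.5}
$$
For $v\le u_1$ this follows from $\mathbf E\xi^2\le KJ$.

For $v>u_1$, work under a regular conditional distribution given $\mathcal F(s,v)$. Then $f$ is fixed, and $Y_s=\gamma+\nu$ with $\gamma$ fixed and $\|\nu\|\le L(s,e^{-v})$. To each $\nu\in M(\mathbb R)$ of mass at most $v^2e^{-v}$ attach the closed interval with
$$
\text{centre }\ \langle fq(\gamma+\nu),m\rangle\qquad\text{and radius }\ p(v)\langle f^2q(\gamma+\nu),m\rangle^{1/2}.
$$
Any two of these intervals meet. This follows from (3.3) and the inequality
$$
|\langle f(g-g'),m\rangle|\le|\sqrt g-\sqrt{g'}|_2\big(\langle f^2g,m\rangle^{1/2}+\langle f^2g',m\rangle^{1/2}\big),\qquad g,g'\ge0.
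$$
Hence all the intervals have a common point $z$. Their centres lie in $[-2K,2K]$, so we may take $z$ in that range. Bound the conditional variance by the conditional mean of $(\xi-z)^2$ and take expectations:
$$
\mathbf E\operatorname{Var}(\xi\,|\,\mathcal F(s,v))\le p(v)^2J+16K^2\,\mathbf P\big(L(s,e^{-v})>v^2e^{-v}\big).
$$
Lemma 3.1 and (3.3) now give (3.5).

*Step 3: filtering.* Fix $(s,u)$. For $r\le s$ define $u(r)$ by $e^{-u(r)}=(s-r+e^{-u})\wedge\varepsilon_0$. Then $A(r,u(r))$ is exactly the part of $A(s,u)$ born by time $r$. So $r\mapsto\mathcal F(r,u(r))$ is the natural filtration of a finite marked point process, with the environment added at time zero.

In this filtration the point process has compensator
$$
\hat{\mathcal N}(dr,da,dw)=\hat\alpha_r(a)1_{\{\tau>e^{-u(r)}\}}dr\,m(da)\,\mathbf n(dw),
$$
where $\hat\alpha$ is the predictable projection of $\alpha$. Every martingale of such a filtration is a predictable integral against the compensated point process [10]. Hence
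$$
M_r:=\mathbf E(\Theta\,|\,\mathcal F(r,u(r)))=\int_{A(r,u(r))}H\,d(\mathcal N-\hat{\mathcal N}).
$$
The values of $H$ at the points of the process are jumps of $M$, so we may take $|H|\le2$.

For $r_1<r_2\le s$,
$$
\mathbf EM_{r_2}^2-\mathbf EM_{r_1}^2=2\mathbf E[\Theta(M_{r_2}-M_{r_1})]-\mathbf E(M_{r_2}-M_{r_1})^2.
$$
Since $\Theta$ is $\mathcal H_0$-measurable, $\mathbf E[\Theta\int H\,d\mathcal N]$ can be computed with the rate $\alpha$. In $\mathbf E[\Theta\int H\,d\hat{\mathcal N}]$ we may replace first $\Theta$ by $M_{r-}$ and then $\hat\alpha$ by $\alpha$. The last display therefore equals
$$
\int_{r_1}^{r_2}\!dr\int_{\{\tau>e^{-u(r)}\}}\!\!\mathbf n(dw)\ \mathbf E\Big[2(\Theta-M_r)\langle H_r(\cdot,w)\alpha_r,m\rangle-\langle H_r(\cdot,w)^2\alpha_r,m\rangle\Big].
$$
Thus $V(r,u(r))$ is absolutely continuous. By (2.2) and (3.4), for almost every $r$,
$$
\frac d{dr}V(r,u(r))\le\theta e^{u(r)}\big[\Gamma V(r,u(r))+\zeta(u(r))+12d(r)\big]. \tag{3.6}
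$$

*Step 4: a maximum principle.* Define
$$
\psi(u)=p(u)\exp\Big\{-\frac1{2c}\int_0^up(v)^2dv\Big\},\qquad
\Psi(s,u)=\int_{u_0}^u\psi(v)\,dv+s\,e^{u_0}\psi(u_0).
$$
For large $u$, $\psi(u)$ is a positive multiple of $1/u$. Hence $\Psi\to\infty$ as $u\to\infty$. By Fubini's theorem,
$$
\Gamma\Psi(s,u)=2p(u)\int_u^\infty p(v)\psi(v)\,dv=4c\,\psi(u).
$$
Since $u'(r)=e^{u(r)}$ wherever $u(r)>u_0$, we also have $\frac d{dr}\Psi(r,u(r))\ge e^{u(r)}\psi(u(r))$. Put
$$
\delta=(1/\theta-4c)^{-1}\sup_{u\ge0}\zeta(u)/\psi(u).
$$
The function $\psi$ is decreasing, and $\psi(u)\ge(c/u)^{1/2}e^{-Ku/(2c)}$ for $u\ge u_1$. So $\delta\to0$ as $u_1\to\infty$. We now fix $u_1$ so that $\delta T\sqrt K/\varepsilon_0\le\eta$.

Let $U=V-\delta\Psi$ and $U^*=\sup U\in[0,1]$. Choose $u^*\ge u_0$ with $\delta\Psi(0,u^*)\ge1$, so that $U\le0$ for $u\ge u^*$. Note that $\Gamma U\le2K(U^*-U)$. For $u\le u^*$, inequality (3.6) and the choice of $\delta$ give
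$$
\frac d{dr}U(r,u(r))\le\lambda\big[U^*-U(r,u(r))+d(r)\big],\qquad\lambda=\theta e^{u^*}\max(2K,12).
$$
Since $U(0,\cdot)\le0$, Gronwall's inequality yields
$$
U^*-U(s,u)\ge e^{-\lambda T}U^*-\lambda\int_0^Td(r)\,dr,\qquad s\le T,\ u\le u^*.
$$
If $U^*>0$, the infimum of the left side is zero. In either case $U^*\le\lambda e^{\lambda T}\int_0^Td(r)dr$. Since $V(T,u_0)\le\eta+U^*$, the theorem follows. $\square$

## 4 SDSM with bounded immigration rate

Assume (B), and let $Y$ be any solution of (1.1)–(1.2). Given $Y_t$, let $\eta^n_t$ be a Poisson random measure with intensity $nY_t$. By the Radon–Nikodym theorem there is a jointly measurable function $q_n\ge0$ with $|q_n(t,\eta,\cdot)|_1\le K$ such that
$$
q_n(t,\eta_t^n,a)=\mathbf E[q(Y_t,a)\,|\,\eta^n_t]\qquad\text{for }dt\,m(da)\text{-almost all }(t,a). \tag{4.1}
$$

Construct a particle system $nY^n$ as follows. Its initial particles form a Poisson measure with intensity $n\mu$. Immigrants arrive at rate $nq_n(t,nY^n_{t-},a)\,m(da)\,dt$. Each initial particle and each immigrant founds a family whose size is an independent copy of the process $\beta$ in Lemma 2.2(b). All particles follow the flow (1.3).

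The total arrival rate is at most $nK$, so the construction can proceed from one arrival to the next. The process $Y^n$ is the state of an immigration system with the cluster law of Lemma 2.2(b). Its environment consists of $W$ and the initial families.

**Lemma 4.1.** *For each $t$, the random measures $nY_t^n$ and $\eta^n_t$ have the same law.*

*Proof.* Regard a law on finite configurations as a sequence of symmetric measures $\pi^k$ on $\mathbb R^k$, $k\ge0$. The $k$-point motion of the flow has generator
$$
G^k=\tfrac12\sum_{i,j}\rho(x_i-x_j)\partial_i\partial_j.
$$
With $b=n/\theta$, the laws of $nY^n_t$ satisfy the forward equations
$$
\pi_t^k(f)=\pi_0^k(f)+\int_0^t\big[\pi_s^k(G^kf-2bkf)+I_s^k(\pi_s)(f)\big]ds. \tag{4.2}
$$
Here the signed measure $I^k_s(\pi)$ collects the inflow due to splitting and death, and the inflow and outflow due to immigration. It is linear in $\pi$, and, with $\pi^{-1}=0$,
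$$
\|I_s^k(\pi)\|\le b(k-1)\|\pi^{k-1}\|+b(k+1)\|\pi^{k+1}\|+nK(\|\pi^{k-1}\|+\|\pi^k\|). \tag{4.3}
$$

The laws of $\eta^n_t$ also satisfy (4.2). For these laws $\pi_t^k(\phi^{\otimes k})=\mathbf EF_k(Y_t)$, where
$$
F_k(\nu)=e^{-n\|\nu\|}\langle n\phi,\nu\rangle^k/k!,\qquad F_{-1}=F_{-2}=0.
$$
By Itô's formula, the drift of $F_k(Y_t)$ at the state $\nu$ is the bounded function
$$
\begin{aligned}
&\frac{n\rho(0)}2\langle\phi'',\nu\rangle F_{k-1}+\frac{n^2}2F_{k-2}\iint\rho(x-y)\phi'(x)\phi'(y)\nu(dx)\nu(dy)\\
&\quad+b\big[n\langle\phi^2,\nu\rangle F_{k-2}+n\|\nu\|F_k-2kF_k\big]\\
&\quad+n\big[\langle\phi q(\nu),m\rangle F_{k-1}-|q(\nu)|_1F_k\big].
\end{aligned}
$$
After taking expectations and using (4.1), the three lines become the motion, branching and immigration terms of (4.2) for $f=\phi^{\otimes k}$. Polarization, symmetry and approximation extend (4.2) to $f\in C_c^\infty(\mathbb R^k)$.

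Since $\rho\in C_b^2$, the space $C_c^\infty(\mathbb R^k)$ is a core for the Feller semigroup of the $k$-point motion [8, Theorem 8.2.5]. Let $\bar\pi$ be the difference of the two solutions of (4.2). It vanishes at time zero, so Duhamel's formula gives
$$
\|\bar\pi_t^k\|\le y_k(t):=\int_0^te^{-2bk(t-s)}\|I_s^k(\bar\pi_s)\|ds.
$$
As $y_k'=\|I^k(\bar\pi)\|-2bky_k$, it follows that
$$
\|\bar\pi^k_t\|\le\int_0^t\big(\|I_s^k(\bar\pi_s)\|-2bk\|\bar\pi_s^k\|\big)ds.
$$
Both particle numbers have locally bounded means, so we may sum over $k$. By (4.3) the branching terms cancel, leaving $\sum_k\|\bar\pi_t^k\|\le2nK\int_0^t\sum_k\|\bar\pi^k_s\|ds$. Hence $\bar\pi=0$. $\square$

**Lemma 4.2.** *For each $t>0$, $\|\eta^n_t/n-Y_t\|\to0$ in probability. The defect of $Y^n$ tends to zero on every bounded interval.*

*Proof.* The mean number of families alive in $Y_t^n$ is at most
$$
\frac{n\|\mu\|}{1+bt}+\int_0^t\frac{nK\,dr}{1+br}=O(\log n),
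$$
and each family occupies one site. The mean number of sites occupied by $\eta_t^n$ is at least $n$ times the mean mass of the diffuse part of $Y_t$. By Lemma 4.1, that diffuse part vanishes almost surely.

If $y_i$ are the masses of the atoms of $Y_t$, then
$$
\mathbf E\big[\|\eta_t^n/n-Y_t\|\,\big|\,Y_t\big]\le\sum_i\min\big(2y_i,\sqrt{y_i/n}\big)\longrightarrow0.
$$
By Lemma 4.1, (4.1) and Jensen's inequality, the defect on $[0,T]$ is at most $\int_0^T\mathbf E|q(Y_t)-q(\eta^n_t/n)|_1dt$. This tends to zero by (3.1). $\square$

**Theorem 4.1.** *Under (B), the martingale problem (1.1)–(1.2) has at most one solution for each $\mu$.*

*Proof.* Build the particle systems for two solutions. For each $n$ they have the same cluster law and the same law of the environment. The constant in Theorem 3.1 does not depend on $n$. So, by Lemma 4.2, the total variation distance between the two joint laws of the environment and the points in $\{s\le t,\tau>\varepsilon_0\}$ tends to zero.

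By Lemma 3.1, the other points contribute mean mass $O(\varepsilon_0)$ at time $t$, uniformly in $n$. Let $n\to\infty$ and then $\varepsilon_0\to0$. Lemmas 4.1 and 4.2 show that the two solutions have the same Laplace functional at time $t$.

This holds for every $\mu$. Countably many test functions determine the martingale problem, so conditioning extends it to random initial states. Uniqueness of the one-dimensional distributions for every initial law implies uniqueness in law [8, Theorem 4.4.2]. $\square$

## 5 SDSM with general immigration rate

We now assume only (1.5) and (1.7). Put
$$
q_R(\nu)=q\big((1\wedge R/\|\nu\|)\,\nu\big).
$$
The radial projection is $2$-Lipschitz, so $q_R$ satisfies (B) with the constant $K(1+R)$. It also satisfies (1.5).

**Theorem 5.1.** *For every $\mu\in M(\mathbb R)$, equation (1.4) has a weak solution. The joint law of $(W,N_0,Y)$ is the same for all weak solutions, and $Y$ solves (1.1)–(1.2) in its own filtration.*

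*Proof. Step 1: approximation.* Define $\alpha^{n,R}_t=q_R(\tilde Y_t)$, where $\tilde Y_t$ is $Y_t[\alpha^{n,R}]$ without the immigrants born in $[t-1/n,t]$. This is an explicit recursion over intervals of length $1/n$, and $\alpha^{n,R}$ is $(\mathcal G_t)$-predictable.

Let $\mathcal N^{n,R}$ consist of the points of $N$ with $u\le\alpha_s^{n,R}(a)$, with the coordinate $u$ discarded. This is an immigration system for $q_R$, with environment $(W,N_0)$ and state $Y^{n,R}=Y[\alpha^{n,R}]$. The omitted mass has mean at most $K(1+R)/n$. By (3.1), the defect tends to zero as $n\to\infty$.

We have $|\alpha_t^{n,R}|_1\le K(1+\|Y^{n,R}_t\|)$. Theorem 2.1 with $\phi=1$, the Burkholder inequality and Gronwall's lemma give
$$
\sup_{n,R}\mathbf E\sup_{t\le T}\|Y_t^{n,R}\|^4<\infty. \tag{5.1}
$$
If $\sup_{t\le T}\|Y_t^{n,R}\|\le R$, then increasing $R$ does not change the recursion on $[0,T]$. By (5.1), this event has probability tending to one as $R\to\infty$, uniformly in $n$.

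Write $\alpha^n,\mathcal N^n,Y^n$ for the objects with $R=n$, and let $\Lambda_k=\{s\le k,\ \tau>1/k\}$. Comparison with a fixed large $R$ gives three facts.

- (a) For each $k$, the laws of $(W,N_0,\mathcal N^n|_{\Lambda_k})$ are Cauchy in total variation, by Theorem 3.1.
- (b) The supremum in Lemma 2.1, taken for $\mathcal N^n$, tends to zero in probability uniformly in $n$.
- (c) $\int_0^T|\alpha^n_s-q(Y^n_s)|_1ds\to0$ in probability.

*Step 2: existence.* The limits in (a) are consistent, so they define a triple $(W,N_0,\mathcal N)$. Define $Y$ by (3.2). Apply (b) to lifetimes in $(1/k,\varepsilon]$, pass to the limit in $n$, and let $k\to\infty$. This shows that the short excursions are uniformly negligible for $\mathcal N$ as well. In particular, $Y$ is continuous.

Couple the triples so that, for each $k$, the $n$-th triple agrees with the limit on $\Lambda_k$ with probability tending to one. By (b), (c) and (5.1),
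$$
\sup_{t\le T}\|Y^n_t-Y_t\|+\int_0^T|\alpha_s^n-q(Y_s)|_1ds\longrightarrow0\quad\text{in }L^2. \tag{5.2}
$$
The martingale identities of Theorem 2.1 therefore pass to the limit, and $Y$ solves (1.1)–(1.2).

The compensator identities for $\mathcal N^n$ pass to the limit too. To see this, test an increment on $(s,t]$ against a bounded measurable function of $(W,N_0)$ and the points of $\Lambda_k$ born by time $s$, and use (5.2). Thus $\mathcal N$ has compensator $q(Y_s,a)\,ds\,m(da)\mathbf Q(dw)$ in its own filtration, with $(W,N_0)$ added at time zero.

Give each point of $\mathcal N$ a conditionally independent uniform mark $u\in(0,q(Y_s,a))$. From an independent copy of the Poisson measure in (1.4), add the points with $u>q(Y_s,a)$. The resulting point process $N$ has compensator $ds\,m(da)\,du\,\mathbf Q(dw)$. It is therefore Poisson, and (1.4) holds.

*Step 3: uniqueness.* Take any weak solution and $R>\|\mu\|$. Use the rate $q(Y_t)$ until $\|Y_t\|$ reaches $R$, and then continue with the recursion of Step 1. This gives immigration systems for $q_R$ whose defects tend to zero as $n\to\infty$.

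Compare them with $\mathcal N^{n,R}$ by Theorem 3.1, and let $n\to\infty$ and then $R\to\infty$. It follows that $(W,N_0)$ and the accepted points of the weak solution have the joint law constructed in Step 2. They determine $Y$. $\square$

**Theorem 5.2.** *Under (1.5) and (1.7), the martingale problem (1.1)–(1.2) has exactly one solution for each $\mu\in M(\mathbb R)$. These solutions form a diffusion process, which is almost surely purely atomic at all positive times.*

*Proof.* Existence follows from Theorem 5.1. By Theorem 4.1, the problem for each $q_R$ is well posed. Since $q=q_R$ on $\{\|\nu\|\le R\}$, localization [8, Theorem 4.6.1] determines the law of any solution for $q$ until its mass reaches $R$. Letting $R\to\infty$ gives uniqueness.

For a well-posed problem determined by countably many test functions, the laws are measurable in $\mu$ and strong Markov [8, Theorems 4.4.6 and 4.4.2]. Atomicity follows from the representation (1.4). $\square$

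**Corollary 5.1.** *If in addition $\nu\le\gamma$ implies $q(\nu)\le q(\gamma)$, then (1.4) has a pathwise unique strong solution.*

*Proof.* Let $Y$ be a weak solution. Set $\alpha^0=0$ and $\alpha^{k+1}_t=q(Y_t[\alpha^k])$. By induction, $\alpha^k$ increases to a $(\mathcal G_t)$-predictable rate $\alpha\le q(Y)$. By Dini's theorem the short immigrant excursions of $Y$ are locally uniformly negligible, so all these subsums of $Y$ are continuous.

Almost surely no point of $N$ lies on the graph of $\alpha$. Hence $Y[\alpha^k]\to Y[\alpha]$ in total variation, and $Y[\alpha]$ is a strong solution. It lies below $Y$ and has the same law, so the two coincide. $\square$

## 6 Examples of non-uniqueness

In this section $\mu=0$, the measure $m$ is finite, and either $m$ has no atoms or $h\not\equiv0$. Then distinct excursions always occupy distinct sites. Indeed, an immigrant almost surely does not arrive at an occupied site, and the flow is injective.

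For the first two examples, $m$ is a probability measure, and the rates take values in $[0,2]$ and do not depend on $a$. Call a Borel function $G:M(\mathbb R)\to[0,2]$ *admissible* if it is continuous in total variation and does not decrease when atoms are added at unoccupied sites.

**Lemma 6.1.** *For each admissible $G$ there is a $(\mathcal G_t)$-predictable solution $\alpha^G$ of $\alpha_t=G(Y_t[\alpha])$, and $\alpha^G$ is nondecreasing in $G$. If admissible functions $G_n$ converge monotonically and uniformly to $G$, then $\alpha=\lim\alpha^{G_n}$ also solves $\alpha_t=G(Y_t[\alpha])$.*

*Proof.* Suppose predictable rates $\alpha^n\le2$ converge pointwise to $\alpha$. Almost surely no point of $N$ lies on the graph of $\alpha$. By Lemma 2.1, $Y[\alpha^n]\to Y[\alpha]$ in total variation, locally uniformly in time. Apply this first to the increasing iteration $\alpha^0=0$, $\alpha_t^{k+1}=G(Y_t[\alpha^k])$, and then to the monotone sequence $\alpha^{G_n}$. $\square$

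**Theorem 6.1.** *There is a Borel function $g:M(\mathbb R)\to[1,2]$ with*
$$
|g(\nu)-g(\gamma)|\le C\big(\log(1/\|\nu-\gamma\|)\big)^{-1/2},\qquad\|\nu-\gamma\|\le1/2, \tag{6.1}
$$
*such that, for $q(\nu,a)=g(\nu)$, equation (1.4) has two strong solutions with different laws. Both solve (1.1)–(1.2).*

*Proof. Step 1: the rate.* The function $g$ will estimate the recent immigration rate from the number of small atoms. Let $j_0$ be large, and for $j\ge j_0$ put
$$
\ell_j=2^j,\quad\varepsilon_j=e^{-\ell_j},\quad t_j=\varepsilon_j^3,\quad c_j=100\sqrt{\sigma/\ell_j},\quad R_j=\sum_{i\ge j}c_i=(2+\sqrt2)c_j.
$$
We require $R_{j_0}\le1/2$. Define
$$
\varphi_j(y)=\frac{e^{-\theta y/\varepsilon_j^4}-e^{-\theta y/\varepsilon_j^5}}{\theta\ell_j},\qquad S_j(\nu)=\sum_x\varphi_j(\nu(\{x\})).
$$
Then $0\le\varphi_j\le1/(\theta\ell_j)$, and $S_j$ is $\varepsilon_j^{-5}$-Lipschitz in total variation. By (2.1),
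$$
k_j(r):=\mathbf Q\big(\varphi_j(w(r))\big)=\frac1{\ell_j}\Big(\frac1{r+\varepsilon_j^5}-\frac1{r+\varepsilon_j^4}\Big)
$$
is a probability density on $(0,\infty)$. It satisfies $k_j\le\varepsilon_j^{-5}$ and $\int_{t_j}^\infty k_j\le\varepsilon_j$.

Set
$$
A_{j_0}=\tfrac32,\qquad A_{j+1}=\operatorname{median}(A_j-c_j,\ S_j,\ A_j+c_j),\qquad g=\lim_jA_j.
$$
Then $|g-A_j|\le R_j$, and
$$
|A_j(\nu)-A_j(\gamma)|\le\max_{i<j}|S_i(\nu)-S_i(\gamma)|. \tag{6.2}
$$
If $\varepsilon_{j+1}^6<\|\nu-\gamma\|\le\varepsilon_j^6$, it follows that $|g(\nu)-g(\gamma)|\le\varepsilon_j+2R_{j+1}$. This proves (6.1).

The admissible functions $g_n^\pm=A_n\pm R_n$ converge monotonically and uniformly to $g$. We shall show that, for $j_0$ large and all $n>j_0$,
$$
\mathbf E\int_0^1\alpha_t^{g_n^+}dt\ge\frac{3+R_{j_0}}2,\qquad\mathbf E\int_0^1\alpha_t^{g_n^-}dt\le\frac{3-R_{j_0}}2. \tag{6.3}
$$
Since $\mathbf E\|Y_1[\alpha]\|=\mathbf E\int_0^1\alpha_tdt$, the theorem then follows from Lemma 6.1 and Theorem 2.1.

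*Step 2: the errors.* Let $\alpha=\alpha^{g_n^+}$, and write $S_j(t),A_j(t)$ for the values at $Y_t[\alpha]$. Constants $C$ below depend only on $\sigma$. Let $\mathcal H_t$ be generated by $W$ and the points of $N$ born by time $t$, with $\mathcal H_t=\mathcal H_0$ for $t<0$.

Let $Z_j(t)$ be the compensated sum of $\varphi_j(w(t-s))$ over the accepted points born in $(t-t_j,t]$. Then $\mathbf E[Z_j(t)^2|\mathcal H_{t-t_j}]\le\sigma/\ell_j$. So the indicator $B_j(t)$ of $\{|Z_j(t)|>c_j/10\}$ satisfies
$$
\mathbf E[B_j(t)\,|\,\mathcal H_{t-t_j}]\le1/100.
$$
Put $\tilde B_j(t)=B_j(t)-\mathbf E[B_j(t)|\mathcal H_{t-t_j}]$. Values of $\tilde B_j$ at times at least $t_j$ apart are uncorrelated.

Fix $j$ and $t\in[t_j,1]$, and write $\langle f\rangle_j=\int_0^{t_j}k_j(r)f(t-r)\,dr$. For $i>j$ we have $t_i\le\varepsilon_j^6$, and so
$$
\mathbf E\langle\tilde B_i\rangle_j^2\le2t_i\sup k_j\le2\varepsilon_j. \tag{6.4}
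$$
Moreover,
$$
S_j(t)=\langle\alpha\rangle_j+Z_j(t)+O_j(t), \tag{6.5}
$$
where $O_j(t)\ge0$ comes from the older excursions and has mean at most $2\varepsilon_j$.

Next let $i<j$ and $t-t_j\le s\le t$. We bound $\mathbf E|S_i(t)-S_i(s)|$ by summing absolute increments over all excursions with $u\le2$. Those born after $s-t_j$ have mean mass $O(t_j)$, so they contribute at most $Ct_j\varepsilon_i^{-5}\le C\varepsilon_j^{1/2}$.

The mean number of earlier excursions alive at time $s$ is at most $2\theta\log(1/t_j)$. Along a Feller diffusion, the drift and the quadratic variation rate of $e^{-zw}$ are at most $Cz$. Here $z\le\theta\varepsilon_j^{-5/2}$, so each such excursion contributes at most $C\varepsilon_j^{1/4}$ in conditional mean. By (6.2),
$$
\mathbf E|A_j(t)-A_j(s)|\le Cj\ell_j\varepsilon_j^{1/4}. \tag{6.6}
$$

*Step 3: induction over the scales.* For $j_0\le j<n$, let $F_j(t)$ be the indicator of $\{S_j(t)<A_j(t)+c_j\}$. If $F_j(t)=0$, then $A_{j+1}(t)=A_j(t)+c_j$. Therefore
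$$
\alpha_t\ge A_j(t)+R_j-2\sum_{j\le i<n}c_iF_i(t)\ge A_j(t)+\sqrt2\,c_j-2\sum_{j<i<n}c_iF_i(t). \tag{6.7}
$$
Let $F_j^*=F_j(1-B_j)$, so that $F_i\le1/100+\tilde B_i+F_i^*$. Insert (6.7) in (6.5). We have
$$
\sqrt2-1-\tfrac1{10}-\tfrac2{100}(1+\sqrt2)>\tfrac14.
$$
Hence, for $t\in[t_j,1]$, the event $F_j^*(t)=1$ forces
$$
\frac{c_j}4\le2\varepsilon_j+O_j(t)+\big\langle|A_j(\cdot)-A_j(t)|\big\rangle_j+2\sum_{j<i<n}c_i\big(|\langle\tilde B_i\rangle_j|+\langle F_i^*\rangle_j\big).
$$

Put $x_j=\int_0^1\mathbf EF_j^*(t)\,dt$. Markov's inequality, (6.4) and (6.6) give
$$
x_j\le C\varepsilon_j^{1/5}+8\sum_{j<i<n}x_i.
$$
By backward induction, $\sum_jx_j\le C\sum_{j\ge j_0}9^{j-j_0}\varepsilon_j^{1/5}$. For $j_0$ large this is at most $1/100$, whatever the value of $n$. Then $\int_0^1\mathbf EF_j(t)dt\le1/50$ for every $j$. The first inequality in (6.7), with $j=j_0$, gives the first half of (6.3).

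For $g_n^-$, let $F_j$ indicate $\{S_j>A_j-c_j\}$. Then (6.7) holds with the inequalities and the signs of the corrections to $A_j(t)$ reversed. All the error bounds are two-sided, so the second half of (6.3) follows in the same way. $\square$

The next example is the one-dimensional example of Athreya *et al.* [1], carried over to the SDSM.

**Theorem 6.2.** *For each $c>\sigma/2$ there is a bounded rate with $\omega_\infty(r)^2=c/\log(1/r)$ for small $r$, for which uniqueness in law fails.*

*Proof.* Let $g(z)=c/\log(1/(z\wedge z_0))$ with $g(0)=0$, and take $q(\nu,a)=g(\|\nu\|)$. For small $z_0$ we have $g\le2$, and $\sqrt g$ is concave, which gives the modulus. The zero process is a solution.

Apply Lemma 6.1 to $G_n(\nu)=g(\|\nu\|+1/n)$, and put $z_t=\|Y_t[\alpha^{G_n}]\|+1/n$. Until $z_t$ reaches $z_0$, the process $z_t\log(1/z_t)+z_t$ lies in $[0,1]$ and has drift at least $c-\sigma/2$. The hitting time thus has mean at most $(c-\sigma/2)^{-1}$ for all large $n$. The convergence in Lemma 6.1 is locally uniform, so the limiting solution is not identically zero. $\square$

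**Theorem 6.3.** *There are a finite measure $m$ and a rate $1\le q\le3$ satisfying (1.7) for which pathwise uniqueness fails in (1.4).*

*Proof. Step 1: the rate.* On $\{|a|\ge e\}$ put
$$
m(da)=\frac{da}{|a|(\log|a|)^{3/2}},\qquad g(z,a)=2+\frac{\cos(az+\pi/4)}{(\log|a|)^{1/3}}.
$$
Elsewhere let $m=0$ and $g=2$. Take $q(\nu,a)=g(\|\nu\|,a)$. For small $r=|z-z'|$,
$$
|g(z)-g(z')|_2^2\le C(\log1/r)^{-7/6},\qquad|g(z)-g(z')|_1\ge c(\log1/r)^{-5/6}. \tag{6.8}
$$
For the first bound, split the integral at $|a|=r^{-1/2}$. For the second, pair $a$ with $-a$, which gives the lower bound $2\int_{1/r}^\infty|\sin(ar/2)|\,a^{-1}(\log a)^{-11/6}da$. The first bound implies (1.7).

*Step 2: two approximations that separate.* Replace $g$ on $\{|a|>n\}$ once by $1$ and once by $3$. Both new rates satisfy (1.6), so by [7] they have strong solutions driven by the same noise.

Let $D^+$ and $D^-$ be the masses of the excursions accepted only by the first solution and only by the second. For total masses the spatial variable is merely a label. We may therefore apply Theorem 2.1 with $\phi=1$, with $(a,u)$ as the label and the indicator of a predictable set as the rate. Doing so for the two disjoint sets and their union gives
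$$
dD^\pm=\beta^\pm dt+dM^\pm,\qquad d\langle M^\pm\rangle=\sigma D^\pm dt,\qquad\langle M^+,M^-\rangle=0.
$$
Here $\beta^\pm\ge0$, and $\beta=\beta^++\beta^-$ is the $L^1(m)$ distance between the two rates.

Put $D=D^++D^-$, $\Delta=D^+-D^-$, $y=D+1/n$ and $r=|\Delta|\vee n^{-1}$. Note that $\Delta$ is the difference of the two total masses. By (6.8) and $m(|a|>n)=4(\log n)^{-1/2}$, we have $\beta\ge c(\log1/r)^{-5/6}$ when $r$ is small.

By Itô's formula, $F=y\log(1/y)+4\Delta^2/y$ has drift at least
$$
\beta\big(\log(1/y)-13\big)-\frac\sigma2+\frac{4\sigma}{y^3}\big(Dy^2-2y\Delta^2+D\Delta^2\big).
$$
The last term is nonnegative because $|\Delta|\le D$. It exceeds $2\sigma$ if $r\le y/4$. If $r>y/4$, the first term exceeds $2\sigma$ once $y$ is small. So there is $y_0>0$, independent of $n$, such that $0\le F\le1$ and the drift is at least $\sigma$ while $y\le y_0$. The time for $y$ to reach $y_0$ then has mean at most $1/\sigma$. For large $n$,
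$$
\mathbf P\Big(\sup_{t\le2/\sigma}D_t\ge y_0/2\Big)\ge\frac12. \tag{6.9}
$$

*Step 3: the limit.* Enumerate the points $(s_i,a_i,u_i,w_i)$ of $N$ with $u_i\le3$. The acceptance decisions of the two solutions form a random element $\chi^n$ of the compact space $(\{0,1\}^2)^{\mathbb N}$.

A subsequence converges stably to some $\chi$ on an extension of the probability space [11]. This means that expectations converge for bounded functions that are measurable in the noise and continuous in $\chi$. The portmanteau inequality then holds for closed sets depending on the noise.

By Lemma 2.1, for fixed noise the two mass paths and the path $D$ depend continuously on $\chi$, and the two measure-valued paths are continuous in time. Hence (6.9) persists in the limit. So does the following closed condition, which each approximation satisfies when $n\ge|a_i|$: the $i$-th point is accepted if $u_i<g(\|Y_{s_i}\|,a_i)$ and rejected if $u_i>g(\|Y_{s_i}\|,a_i)$.

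Let $\Phi$ be a bounded $\mathcal G_t$-measurable function of the decisions on the finitely many points with $s_i\le t-\varepsilon$ and $\tau(w_i)>\varepsilon$. For every bounded functional $G$ of the noise,
$$
\mathbf E[\Phi(\chi^n)G]=\mathbf E[\Phi(\chi^n)\mathbf E(G|\mathcal G_t)],
$$
and this identity passes to the limit. Thus the limiting decisions do not anticipate the noise. In particular, $N$ remains Poisson when they are added to the filtration.

Almost surely, therefore, no point of $N$ lies on the graph of either rate, and both limits solve (1.4). Their distance in total variation is $D$. By (6.9) they differ with probability at least $1/2$. $\square$
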